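\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{thmA}{Theorem A}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of Baker's equidistribution theorem\\ for self-similar measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Baker proved that $(x^n)$, and more general nonlinear sequences $(f_n(x))$, are uniformly distributed modulo one for almost every $x$ with respect to certain self-similar measures. We give a short proof which pairs early digits of $x$ with late ones. Beyond calculus and elementary probability, it uses only Weyl's criterion. It also gives more: it suffices that the differences $f_n''-f_m''$ be monotone and uniformly bounded away from zero.
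\end{abstract}

\section{Introduction}

Take finitely many maps $\varphi_i(x)=r_ix+t_i$ with $0<|r_i|<1$, and a probability vector $(p_i)$. The associated \emph{self-similar measure} is the probability measure $\mu$ satisfying $\mu=\sum_i p_i\,\mu\circ\varphi_i^{-1}$. It is \emph{equicontractive} if all the $r_i$ equal one number $r$. Our aim is to prove the following theorem.

\begin{thmA}[{Baker \cite[Theorem 2.3]{Baker}}]
Let $\mu$ be equicontractive, and let $H$ be the convex hull of the attractor of $\{\varphi_i\}$. Assume that $H\subset[1,\infty)$, that the intervals $\varphi_i(H)$ are pairwise disjoint, and that $-\sum_i p_i\log p_i>\frac12\log(1/|r|)$. Let $f_n:H\to\R$ satisfy the following on $H$, for some $C_1,C_2,C_3>0$:
\begin{itemize}
\item[(A)] each $f_n$ is three times differentiable;
\item[(B)] $|f_n'(x)-f_m'(x)|\le C_1n^{C_2}x^{n-1}$ for all $m<n$;
\item[(C)] $|f_n''(x)-f_m''(x)|\ge C_3x^{n-2}$ for all large $n$ and all $m<n$;
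\item[(D)] for all $m<n$, the function $f_n'''-f_m'''$ is everywhere $\ge0$ or everywhere $\le0$.
\end{itemize}
Then $(f_n(x))$ is uniformly distributed modulo one for $\mu$-almost every $x$.
\end{thmA}

\paragraph{Previous work.}
Baker localises to small cylinders away from $1$ and discards atypical words by a large deviation inequality. He then passes from $\mu$ to a Lebesgue $L^2$ norm and applies van der Corput's lemma. The passage to Lebesgue measure causes a loss, which the entropy hypothesis absorbs.

The other known approach goes back to Kaufman \cite{Kaufman}. Mosquera and Shmerkin \cite{MS} used it to show that $\int e^{2\pi i\lambda F}d\mu$ decays like a power of $\lambda$ when $F''>0$ and $\mu$ is equicontractive and non-atomic. Their proof is the shortest version of this approach that I know. It linearises the phase, and shows by an Erd\H{o}s--Kahane counting argument that $\widehat\mu$ is small outside a sparse set of frequencies. It then uses a Frostman bound to show that this set is rarely hit.

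Algom, Chang, Wu and Wu \cite{ACWW}, using a theorem of Tsujii \cite{Tsujii}, and independently Baker and Banaji \cite{BB}, extended this decay to all non-atomic self-similar measures. The bound in \cite{BB} is explicit in $\max|F'|$, $\max|F''|$ and $\min|F''|$. The paper \cite{ACWW} proves Baker's conjecture that $(x^n)$ is almost surely uniformly distributed for every such measure on $[1,\infty)$, and even obtains Poissonian correlations. Banaji and Yu \cite{BY1,BY2} give better exponents and results in higher dimensions. Each of these works relies on a separate estimate for the size of $\widehat\mu$ on average or outside a sparse set, or on a fractal uncertainty principle.

\paragraph{What is new.}
The main contribution is the proof. Step 2 of Lemma \ref{lem}, which consists of two applications of the mean value theorem, replaces the whole analysis of exceptional frequencies. There is no counting argument, large deviation estimate or comparison with Lebesgue measure. We obtain the following statement.

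\begin{thm}\label{main}
Let $\mu$ be an equicontractive self-similar measure that is not a point mass, and let $I$ be the convex hull of its support. Let $f_n\in C^2(I,\R)$ and $c>0$. Suppose that for all $m\ne n$,
\[
f_n''-f_m''\ \text{ is monotone}\qquad\text{and}\qquad |f_n''-f_m''|\ge c\quad\text{on } I .
\]
Then $(f_n(x))$ is uniformly distributed modulo one for $\mu$-almost every $x$.
\end{thm}

\begin{proof}[Theorem \ref{main} implies Theorem A]
The entropy is positive, so at least two maps have positive weight. Their images are disjoint, so $\mu$ is not a point mass. By (A) and (D), the $f_n''$ are continuous and their differences are monotone on $I\subset H$. Since $x\ge1$, (C) gives $|f_n''-f_m''|\ge C_3$ for all $m\neq n$ once finitely many $f_n$ are discarded. Discarding them does not affect uniform distribution.
\end{proof}

Theorem \ref{main} is the analogue of Koksma's general metric theorem for Lebesgue measure \cite{Koksma}, \cite[Chapter 1, Theorem 4.3]{KN}, with second derivatives in place of first derivatives. It needs neither (B) nor the exponential growth in (C). For example, on $[1,\infty)$ it applies to $f_n(x)=x^{a_n}$ for any distinct positive integers $a_n$. To my knowledge this formulation is new. That separation and entropy are irrelevant for $(x^n)$ was already known from \cite{ACWW}.

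Section \ref{proof} contains the entire proof. The appendix, which is not needed for Theorem A, adapts it to unequal contraction ratios.

\paragraph{Borrowed ideas.}
The linearisation in Step 1 is Kaufman's, as presented in \cite{MS}. The passage from Proposition \ref{vdc} to Theorem \ref{main} is Koksma's. Gaining a constant factor from each pair of complementary scales is in the spirit of Dolgopyat's method as used by Dyatlov and Jin \cite{DJ}. Here the independence of the digits reduces it to a conditional expectation.

\section{The proof}\label{proof}

Write $e(t)=e^{2\pi it}$, and let $\|t\|$ be the distance from $t$ to the nearest integer. Let $\mu$ and $I$ be as in Theorem \ref{main}. We first prove a van der Corput estimate for $\mu$.

\begin{prop}\label{vdc}
There are $C\ge1$ and $\tau\in(0,1)$, depending only on $\mu$, with the following property. If $g\in C^2(I,\R)$, $g''$ is monotone and $|g''|\ge\lambda>0$ on $I$, then
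\[
\Big|\int e(g)\,d\mu\Big|\le C\lambda^{-\tau}.
\]
\end{prop}

The measure $\mu$ is the law of $X=\sum_{k\ge0}r^kT_k$, where the \emph{digits} $T_k$ are independent, identically distributed and nonconstant, and take finitely many values. Grouping them in blocks of a large even length, we may assume that $0<r\le1/8$. An affine change of variable only multiplies $g''$ by a constant, so we may also assume that the smallest and largest values of a digit are $0$ and $1$. Let $p>0$ be the smaller of their two probabilities. Put
\[
X_k=\sum_{i<k}r^iT_i,\qquad I_k=[X_k,\,X_k+2r^k],\qquad \phi(\xi)=|\E\, e(\xi T_0)|\le 1 .
\]
The intervals $I_k$ are nested and contain $X$. Since $\phi(\xi)\le 1-2p+p\,|1+e(\xi)|$, there is $\delta\in(0,1)$ such that
\begin{equation}\label{gain}
\phi(\xi)\le1-\delta\qquad\text{whenever }\|\xi\|\ge r^2/4 .
\end{equation}

\begin{lemma}\label{lem}
Let $L\ge0$ be an integer and $n=\lfloor L/6\rfloor$. If $g\in C^2(I,\R)$ satisfies $r^{-L}\le|g''|\le r^{-L-1}$ on an interval $J\subset I$, then
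\[
\Big|\int_J e(g)\,d\mu\Big|\le(1-\delta p^2)^n+4\pi r^{2n-6}+2(1-p)^{4n}.
\]
\end{lemma}

\begin{proof}
On each side of $J$, replace $g$ by its quadratic Taylor polynomial at that endpoint. The bounds on $g''$ now hold on all of $\R$.

\medskip\noindent\emph{Step 1: linearise.}
Let $Y=X_{4n}$ and $Z=X-Y$. These are independent, and $0\le Z\le2r^{4n}$. By Taylor's theorem and $L+1\le 6n+6$,
\[
\big|e(g(X))-e\big(g(Y)+g'(Y)Z\big)\big|\le\pi r^{-L-1}Z^2\le4\pi r^{2n-6}.
\]
Also $\one_J(X)=\one_J(Y)$ unless $I_{4n}$ contains an endpoint of $J$. Whatever the earlier digits, the choices $T_k=0$ and $T_k=1$ give disjoint intervals $I_{k+1}$, so one of them excludes any given point. Hence each endpoint lies in $I_{4n}$ with probability at most $(1-p)^{4n}$. Making both replacements and averaging over $Z$ first, we get
\begin{equation}\label{lin}
\Big|\int_J e(g)\,d\mu\Big|\le\E\prod_{k\ge4n}\phi\big(r^kg'(Y)\big)+4\pi r^{2n-6}+2(1-p)^{4n}.
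\end{equation}

\noindent\emph{Step 2: pair digit $j$ with factor $L+2-j$.}
For $j=0,2,\dots,2n-2$ let $u_j=r^{L+2-j}g'$, so that $r^{2-j}\le|u_j'|\le r^{1-j}$. By the mean value theorem,
\[
r^2\le|u_j(X_j+r^j)-u_j(X_j)|\le r\le\tfrac12 .
\]
So we can choose $\varepsilon_j\in\{0,1\}$, depending only on $T_0,\dots,T_{j-1}$, with $\|u_j(X_j+\varepsilon_jr^j)\|\ge r^2/2$. Let $A_j$ be the event $\{T_j=\varepsilon_j,\ T_{j+1}=0\}$. On $A_j$ we have $X_{j+2}=X_j+\varepsilon_jr^j$. Moreover $Y\in I_{j+2}$, so
\[
|u_j(Y)-u_j(X_{j+2})|\le r^{1-j}\cdot2r^{j+2}\le r^2/4 .
\]
Thus $\|u_j(Y)\|\ge r^2/4$ on $A_j$, and \eqref{gain} gives $\phi(u_j(Y))\le1-\delta\one_{A_j}$. The indices $L+2-j$ are distinct and exceed $4n$. Therefore
\[
\E\prod_{k\ge4n}\phi\big(r^kg'(Y)\big)\le\E\prod_j(1-\delta\one_{A_j})\le(1-\delta p^2)^n .
\]
The last inequality holds because $A_j$ depends only on $T_0,\dots,T_{j+1}$ and has conditional probability at least $p^2$ given $T_0,\dots,T_{j-1}$. With \eqref{lin}, this proves the lemma.
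\end{proof}

\begin{proof}[Proof of Proposition \ref{vdc}]
We may assume $\lambda\ge1$. The bound in Lemma \ref{lem} is $O(r^{\tau L})$, where $\tau\in(0,1)$ and the implied constant depend only on $\mu$. Since $g''$ is continuous, monotone and nonvanishing, the sets
\[
J_L=\{x\in I:\ r^{-L}\le|g''(x)|<r^{-L-1}\},\qquad L\ge0,
\]
are intervals partitioning $I$. The set $J_L$ is empty unless $r^L<1/(r\lambda)$. Summing the geometric series over these $L$ gives $O(\lambda^{-\tau})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix an integer $l\ne0$ and let $S_N=\frac1N\sum_{n=1}^N e(lf_n)$. Each difference $f_n''-f_m''$ has constant sign on $I$. So for fixed $N$ we may relabel $f_1,\dots,f_N$, without changing $S_N$, so that $f_1''<\dots<f_N''$ on $I$. Then $|f_n''-f_m''|\ge c\,|n-m|$. Applying Proposition \ref{vdc} to $g=l(f_n-f_m)$ gives
\[
\int|S_N|^2\,d\mu\le\frac1N+\frac2N\sum_{d=1}^{N-1}C(cd)^{-\tau}=O(N^{-\tau}).
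\]
Fix an integer $b>1/\tau$. Then $\sum_k|S_{k^b}|^2$ has finite integral, so $S_{k^b}\to0$ almost everywhere. For $k^b\le N<(k+1)^b$ we have $|S_N|\le|S_{k^b}|+O(1/k)$. Hence, for $\mu$-almost every $x$, $S_N(x)\to0$ for every integer $l\ne0$. By Weyl's criterion \cite[Chapter 1, Theorem 2.1]{KN}, this is equivalent to the uniform distribution of $(f_n(x))$ modulo one.
\end{proof}

This completes the proof of Theorem A.

\appendix
\section{Unequal contraction ratios}

\begin{thm}
Proposition \ref{vdc} and Theorem \ref{main} hold for every self-similar measure on $\R$ that is not a point mass.
\end{thm}

Taking $f_n(x)=x^n$ recovers Baker's conjecture, first proved in \cite{ACWW}, without Tsujii's theorem. The one extra device is to condition so that the contraction ratios become deterministic, as in the disintegrations of \cite{ABS,BB}.

\begin{proof}
It suffices to show that $\int_Je(g)\,d\mu=O(\lambda^{-\tau})$ for some $\tau\in(0,1)$, uniformly over intervals $J$, numbers $\lambda\ge2$ and functions $g\in C^2(\R)$ with $\lambda\le|g''|\le2\lambda$. The extension of $g$ and the last two proofs then go through, with powers of $2$ in place of powers of $1/r$.

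\medskip\noindent\emph{Setup.}
Discard the maps of weight zero. Two remaining maps $\varphi,\psi$ have distinct fixed points. For large $q$, the compositions $\varphi^q\psi^q$ and $\psi^q\varphi^q$ send $I$ to disjoint intervals. They have the same ratio $\rho$ and the same weight $p$. Pass to the $2q$-th iterate of the system, and change coordinates so that these two \emph{special} letters act as $\rho x$ and $\rho x+1$. Then $0,1\in I$. Let $\alpha$ and $\beta$ be the smallest and largest absolute contraction ratios, and fix an integer $s$ with $\beta^s|I|\le\alpha/8$.

Choose letters independently according to their weights, and let the $k$-th act as $x\mapsto\rho_kx+T_k$. Put
\[
R_k=\rho_0\cdots\rho_{k-1},\qquad X_k=\sum_{i<k}R_iT_i,\qquad I_k=X_k+R_kI .
\]
Then $X=\lim X_k$ has law $\mu$, the $I_k$ are nested, and $X_k,X\in I_k$. Call the position $k$ \emph{free} if its letter is special. Let $\mathcal G$ be the $\sigma$-algebra recording which positions are free and the letters at all other positions. Given $\mathcal G$, all $R_k$ and all non-free $T_k$ are constants, and the free $T_k$ are independent and uniform on $\{0,1\}$.

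Let $n$ be the largest integer with $\alpha^{ns}\ge\lambda^{-1/3}$. Let $M$ be the first index with $|R_M|\le\lambda^{-2/3}$, so that $M>ns$. For $j=0,s,\dots,(n-1)s$, let $k(j)$ be the first index with $\lambda|R_jR_{k(j)}|\le1/4$. Then
\[
k(j)\ge M,\qquad \alpha/4\le\lambda|R_jR_{k(j)}|\le1/4,\qquad k(0)>k(s)>\dots>k((n-1)s).
\]
These follow respectively from $|R_j|\ge\lambda^{-1/3}$, from the minimality of $k(j)$, and from $\beta^s\le\alpha$.

\medskip\noindent\emph{Step 1.}
Put $Y=X_M$. Given $\mathcal G$, it is independent of $X-Y$, and $|X-Y|\le\lambda^{-2/3}|I|$. The special letters have disjoint images, so as before each endpoint of $J$ lies in $I_M\subset I_n$ with unconditional probability at most $(1-p)^n$. Linearising gives
\[
\Big|\int_Je(g)\,d\mu\Big|\le\E\prod_{\substack{k\ge M\\ k\text{ free}}}\big|\cos\big(\pi R_kg'(Y)\big)\big|+O(\lambda^{-1/3})+2(1-p)^n .
\]

\noindent\emph{Step 2.}
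Suppose that $j$ and $k(j)$ are both free, and put $u=R_{k(j)}g'$. Condition on $\mathcal G$ and on $T_0,\dots,T_{j-1}$. If the free digits strictly between $j$ and $j+s$ are all $0$, the two choices of $T_j$ give two values $y$ and $y+R_j$ of $X_{j+s}$. Each has conditional probability at least $2^{-s}$. Since
\[
\alpha/4\le|u(y+R_j)-u(y)|\le1/2,
\]
we have $\|u\|\ge\alpha/8$ at one of these two values. Moreover
\[
|u(Y)-u(X_{j+s})|\le2\lambda|R_{k(j)}R_{j+s}|\,|I|\le\beta^s|I|/2\le\alpha/16 .
\]
Condition successively, as in Lemma \ref{lem}. The expectation of the product given $\mathcal G$ is then at most $(1-\eta)^G$, where $\eta=2^{-s}(1-\cos(\pi\alpha/16))$ and $G$ is the number of $j$ for which both $j$ and $k(j)$ are free.

Finally, consider the $2n$ positions
\[
0<s<\dots<(n-1)s<k((n-1)s)<\dots<k(0).
\]
Whether $k$ is the next position in this list is determined by the letters before $k$. So these positions are free independently, each with probability $2p$, and $\E(1-\eta)^G=(1-4p^2\eta)^n$. Since $n=\lfloor\log\lambda/(3s\log(1/\alpha))\rfloor$, all three terms in Step 1 decay like a power of $\lambda$.
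\end{proof}

\end{document}
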